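\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dP}{\mathbb{P}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\pP}{\mathbf{P}}
\newcommand{\pE}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\w}{\omega}
\newcommand{\hb}{\widehat{\beta}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The invariance principle for subcritical polymers on $\Z^{2+1}$]
{A short proof of the invariance principle for the subcritical
$(2+1)$-dimensional directed polymer}
\author{Claude}
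\date{Autonomous unpublished manuscript}
\keywords{directed polymer, intermediate disorder, invariance principle,
replica overlap, Efron--Stein inequality}
\subjclass[2020]{Primary: 82D60; Secondary: 60F17, 60K37, 82B44}

\begin{abstract}
Gabriel proved that, throughout the subcritical intermediate disorder regime,
the quenched law of the diffusively rescaled two-dimensional directed polymer
converges in probability to the law of Brownian motion. We give a short and
self-contained proof, based on a single exponential moment bound for the number
of collisions of two random walks. No earlier result on polymers is used, and
the concentration assumption on the disorder is removed. Along the way, three
elementary inequalities show that the logarithm of the partition function is
bounded in $L^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

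A directed polymer is a random walk which is rewarded or penalised by the random
weights it meets in space-time. Let $\pP$ be the law of the simple random walk
$S=(S_n)_{n\geq0}$ on $\Z^2$ with $S_0=0$. The disorder is an i.i.d.\ family
$\w=(\w_{n,z})_{(n,z)\in\N\times\Z^2}$ with law $\dP$, of which we only assume
\begin{equation}\label{eq_disorder}
\begin{gathered}
\dE[\w_{n,z}]=0,\qquad \dE[\w_{n,z}^2]=1,\\
\lambda(\beta):=\log\dE[e^{\beta\w_{n,z}}]<\infty
\quad\text{for all small }\beta>0 .
\end{gathered}
\end{equation}
Given a length $N$ and a disorder strength $\beta_N>0$, the polymer measure and
its partition function are
\[
\pP^\w_N(dS):=\frac{e^{H_N(S)}}{Z_N}\,\pP(dS),\qquad
Z_N:=\pE\big[e^{H_N(S)}\big],
\]
where $H_N(S):=\sum_{n=1}^N(\beta_N\w_{n,S_n}-\lambda(\beta_N))$. Note that
$\dE[Z_N]=1$. The model is due to Huse and Henley \cite{HH85}, and accounts of
its theory can be found in \cite{Co17,Zy24}.

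In two dimensions the relevant disorder strength is
\begin{equation}\label{eq_scaling}
\beta_N:=\frac{\hb}{\sqrt{R_N}},\qquad
R_N:=\sum_{n=1}^N\sum_{z\in\Z^2}\pP(S_n=z)^2=\frac{\log N}{\pi}+O(1).
\end{equation}
Caravenna, Sun and Zygouras \cite{CSZ17} discovered a phase transition on this
scale: $Z_N$ is asymptotically log-normal if $\hb<1$ and tends to zero if
$\hb\geq1$. We are concerned with the paths of the polymer in the first,
subcritical, case.

\subsection{Main result}

Extend $S$ to real times by linear interpolation and set
\[
X_t=X^{(N)}_t:=S_{tN}/\sqrt N,\qquad t\in[0,1].
\]
This is an element of $C[0,1]:=C([0,1],\R^2)$, which carries the supremum norm.
Let $\nu_N^\w$ be the law of $X$ under $\pP_N^\w$, and let $\nu$ be the law of
$\frac1{\sqrt2}W$ for a standard planar Brownian motion $W$. We write $\rho$ for
the Prokhorov metric, which induces the weak topology on the probability
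measures on $C[0,1]$, see \cite[Appendix III, Theorem 5]{Bi68}.

\begin{theorem}\label{theo_main}
Assume \eqref{eq_disorder}, and let $\beta_N$ be given by \eqref{eq_scaling}
with $\hb\in(0,1)$. Then $\nu_N^\w$ converges weakly to $\nu$ in
$\dP$-probability, that is,
\[
\lim_{N\to\infty}\dP\big(\rho(\nu_N^\w,\nu)\geq\varepsilon\big)=0
\qquad\text{for every }\varepsilon>0 .
\]
\end{theorem}

Equivalently, every sequence of lengths has a subsequence along which
$\nu_N^\w\to\nu$ weakly for $\dP$-almost every $\w$. Applying the continuous
mapping theorem along such subsequences gives the marginals.

\begin{corollary}\label{cor_fdd}
In the setting of Theorem~\ref{theo_main}, let $0\leq t_1<\dots<t_k\leq1$. The
law of $(X_{t_1},\dots,X_{t_k})$ under $\pP_N^\w$ converges weakly, in
$\dP$-probability, to the law of $\frac1{\sqrt2}(W_{t_1},\dots,W_{t_k})$.
\end{corollary}

These statements are due to Gabriel \cite[Theorems 1.2 and 1.1]{Ga23}, under the
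further assumption that convex Lipschitz functions of the disorder satisfy a
concentration inequality. Our contribution is the proof, which does not need
that assumption. Beyond basic probability, it uses only Donsker's theorem and
the Efron--Stein inequality.

\subsection{Comparison to the literature}

The only earlier proof of Theorem~\ref{theo_main} known to us is that of
\cite{Ga23}. It factorises point-to-point partition functions by means of their
polynomial chaos expansion, deduces the convergence of marginals from a
self-averaging property, and reaches path space through annealed tightness and
the Stone--Weierstrass theorem. It also relies on hypercontractivity and
negative moment estimates from \cite{CSZ20}. None of these steps appears below.
The factorisation has the additional benefit of giving a local limit theorem
\cite[Proposition 1.3]{Ga23}, which we do not address.

In dimension $d\geq3$ and at fixed small $\beta$, diffusivity goes back to
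\cite{IS88,Bo89}. Comets and Yoshida \cite{CY06} proved the functional central
limit theorem in the whole weak disorder phase, working with two replicas of the
polymer. Lacoin \cite{La24} found a short proof of their result, in which the
disorder is switched off after time $N^{1/4}$ and the Harris--FKG inequality
controls the error. Section~\ref{sec_weighted} is an $L^2$ version of this idea.
Our cut-off has to be much later, at a time $N^{1-o(1)}$, since this is the time
scale up to which the disorder contributes to $Z_N$ \cite{CSZ17,CSZ20}.

At fixed $\beta$ the partition function is a martingale, and a zero-one law
shows that its limit is positive in weak disorder. This argument is lost when
$\beta$ depends on $N$, and one has to show by other means that $Z_N$ stays away
from zero. Two routes are known. One is the log-normal limit of \cite{CSZ17},
whose most elementary proof \cite{CD25} decouples the time scales and uses
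hypercontractivity. The other is the left tail estimate of \cite{CSZ20}, which
follows a method of Talagrand (see also \cite{CH02}) and requires concentration
of measure. Section~\ref{sec_log} gives a third route, whose ingredients have
precedents. Bounding the variance of a free energy by the overlap is standard.
Bounding the overlap by a free energy of two coupled replicas is the idea of
Guerra and Toninelli \cite{GT02}, which was applied to pinning models in
\cite{To08} and to directed polymers in \cite{La10}. The latter paper also
bounds $\dE[\log Z_N]$ from below by combining a variance estimate with a second
moment estimate. We have not seen these bounds closed into a loop as they are
here. Doing so avoids any interpolation in $\beta$ and works for all disorders
satisfying \eqref{eq_disorder}.

\subsection{Background and outline of the proof}

Let $S,S'$ be two independent walks, with joint law $\pP^{\otimes2}$, and define
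\[
L_n:=\sum_{k=1}^n\mathbf 1_{\{S_k=S'_k\}},\qquad
\gamma_N:=\lambda(2\beta_N)-2\lambda(\beta_N)\geq 0 .
\]
Thus $\pE^{\otimes2}[L_n]=R_n$. For any two fixed paths, independence of the
disorder gives
\begin{equation}\label{eq_replica}
\dE\big[e^{H_N(S)+H_N(S')}\big]=e^{\gamma_NL_N}.
\end{equation}
The assumption $\hb<1$ enters only through the following standard estimate,
whose short proof is given in Appendix~\ref{sec_appendix}.

\begin{lemma}\label{lem_overlap}
We have $\lambda(\beta_N)\sim\frac12\beta_N^2$ and $\gamma_N\sim\beta_N^2$.
Moreover, there are constants $p>1$ and $K\geq1$, depending only on $\hb$, such
that for all large $N$
\begin{equation}\label{eq_K}
\pE^{\otimes2}\big[e^{p\gamma_NL_N}\big]\leq K .
\end{equation}
In particular, $\dE[Z_N^2]=\pE^{\otimes2}[e^{\gamma_NL_N}]\leq K$.
\end{lemma}

For a bounded continuous function $G$ on $C[0,1]$ we have
\begin{equation}\label{eq_ratio}
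\nu_N^\w(G)=\frac{Z_N(G)}{Z_N},\qquad\text{where}\quad
Z_N(G):=\pE\big[G(X)\,e^{H_N(S)}\big].
\end{equation}
It suffices to show that this ratio tends to zero when $\nu(G)=0$. The numerator
vanishes in $L^2(\dP)$, because with high probability two walks stop colliding
before they have moved on the diffusive scale. For the denominator, we show that
$-\dE[\log Z_N]$ is controlled by the standard deviation of $\log Z_N$, the
variance by the overlap of two polymers, and the overlap again by
$-\dE[\log Z_N]$. Since a square root is gained on the way, all three quantities
are bounded. In both parts, the spare exponent $p>1$ in \eqref{eq_K} is what
makes the argument work.

\subsection{Structure of the article}

Sections~\ref{sec_weighted} and~\ref{sec_log} treat the numerator and the
denominator in \eqref{eq_ratio}, and are independent of each other.
Section~\ref{sec_quenched} combines them to prove Theorem~\ref{theo_main}.

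\subsection{Notation}

Bold symbols $\pE$, $\pE_N^\w$ denote averages over paths, while $\dE$, $\Var$
and $\Cov$ refer to the disorder. We write $\nu(G)=\int G\,d\nu$, and
$a_N\sim b_N$ if $a_N/b_N\to1$. The constants $p$ and $K$ are those of
Lemma~\ref{lem_overlap}, and $N$ is always large enough for
$\lambda(2\beta_N)$ to be finite and for \eqref{eq_K} to hold.

\section{The weighted partition function}\label{sec_weighted}

In this section we show that the numerator in \eqref{eq_ratio} vanishes for
centred test functions.

\begin{proposition}\label{prop_numerator}
If $G\in C_b(C[0,1])$ and $\nu(G)=0$, then $\dE[Z_N(G)^2]\to0$.
\end{proposition}

\begin{proof}
Let $m:=\lfloor N/\log N\rfloor$, and let $Y_t:=X_t-X_{t\wedge(m/N)}$ be the
rescaled path with its first $m$ steps set to zero. Define $X',Y'$ from $S'$ in
the same way. Under $\pP^{\otimes2}$, the variables $Y$, $Y'$ and $L_m$ are
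independent, as they depend on disjoint sets of increments. By Doob's inequality
and by \eqref{eq_scaling}, respectively,
\begin{gather}
\pE\big[\|X-Y\|_\infty^2\big]
=\frac1N\,\pE\Big[\max_{n\leq m}|S_n|^2\Big]\leq\frac{4m}N\to0,
\label{eq_early}\\
\pE^{\otimes2}\big[\gamma_N(L_N-L_m)\big]=\gamma_N(R_N-R_m)
=O\Big(\frac{\log\log N}{\log N}\Big)\to0 .
\label{eq_late}
\end{gather}
By Donsker's theorem and \eqref{eq_early}, the pair $(X,Y)$ converges in law to
$\frac1{\sqrt2}(W,W)$. Hence $\pE[G(Y)]\to\nu(G)=0$, and $G(X)-G(Y)\to0$ in
probability. Together with \eqref{eq_late}, this shows that
\[
\Delta_N:=G(X)G(X')-G(Y)G(Y')\,e^{-\gamma_N(L_N-L_m)}
\]
tends to zero in $\pP^{\otimes2}$-probability. As
$|\Delta_N|\leq2\|G\|_\infty^2$, it also tends to zero in $L^q$ for
$q:=p/(p-1)$. Now \eqref{eq_replica}, independence, H\"older's inequality and
\eqref{eq_K} give
\begin{align*}
\dE[Z_N(G)^2]
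&=\pE^{\otimes2}\big[G(X)G(X')\,e^{\gamma_NL_N}\big]\\
&=\pE[G(Y)]^2\;\pE^{\otimes2}\big[e^{\gamma_NL_m}\big]
+\pE^{\otimes2}\big[\Delta_N\,e^{\gamma_NL_N}\big]\\
&\leq K\,\pE[G(Y)]^2+K^{1/p}\,\pE^{\otimes2}\big[|\Delta_N|^q\big]^{1/q}
\;\longrightarrow\;0 .\qedhere
\end{align*}
\end{proof}

\section{The logarithm of the partition function}\label{sec_log}

The next proposition keeps the denominator in \eqref{eq_ratio} away from zero.

\begin{proposition}\label{prop_denominator}
We have $\limsup_{N\to\infty}\dE[(\log Z_N)^2]<\infty$.
\end{proposition}

For each fixed $N$, the variable $\log Z_N$ is square integrable. Indeed,
$\pE[H_N(S)]\leq\log Z_N\leq Z_N$, and the lower bound is an affine function of
finitely many $\w_{n,z}$. We may therefore define
\[
f_N:=-\dE[\log Z_N],\qquad v_N:=\Var(\log Z_N),\qquad
I_N:=\gamma_N\,\dE\big[(\pE_N^\w)^{\otimes2}[L_N]\big].
\]
By Jensen's inequality, $f_N\geq0$. We bound each of these three quantities in
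terms of the next one, cyclically.

\begin{lemma}\label{lem_mean}
We have $f_N^2\leq Kv_N$.
\end{lemma}

\begin{proof}
Since $\dE[Z_N]=1$, Jensen's inequality gives $\dE[Z_N\log Z_N]\geq0$. By the
Cauchy--Schwarz inequality and $\dE[Z_N^2]\leq K$,
\[
0\leq f_N\leq\dE[Z_N\log Z_N]+f_N=\Cov(Z_N,\log Z_N)\leq\sqrt{Kv_N}.\qedhere
\]
\end{proof}

For the second bound we recall the Efron--Stein inequality
\cite[Theorem 3.1]{BLM13}. If $U$ and $U_i$ are square integrable functions of
finitely many independent variables $(\w_i)_i$, and $U_i$ does not depend on
$\w_i$, then
\begin{equation}\label{eq_ES}
\Var(U)\leq\sum_i\dE\big[(U-U_i)^2\big].
\end{equation}

\begin{lemma}\label{lem_variance}
For all large $N$ we have $v_N\leq3I_N$.
\end{lemma}

\begin{proof}
Let $i=(n,z)$ run over the finitely many sites with $1\leq n\leq N$ and
$\pP(S_n=z)>0$. Put $\xi_i:=e^{\beta_N\w_i-\lambda(\beta_N)}$ and
$\mu_i:=\pP_N^\w(S_n=z)$, so that $\sum_i\mu_i^2=(\pE_N^\w)^{\otimes2}[L_N]$.
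Separating the paths which avoid $i$ from those which visit it, we write
$Z_N=A_i+B_i\xi_i$, where $A_i\geq0$ and $B_i>0$ do not depend on $\w_i$. Then
$r_i:=B_i/(A_i+B_i)\in(0,1]$ is independent of $\xi_i$, and
\[
\frac{Z_N}{A_i+B_i}=1-r_i+r_i\xi_i,\qquad
\mu_i=\frac{r_i\xi_i}{1-r_i+r_i\xi_i}\geq r_i\min(\xi_i,1).
\]
We apply \eqref{eq_ES} with $U=\log Z_N$ and $U_i=\log(A_i+B_i)$. By concavity
of the logarithm,
\[
r_i\log\xi_i\;\leq\;U-U_i=\log(1-r_i+r_i\xi_i)\;\leq\;r_i(\xi_i-1).
\]
It follows that
\[
\dE\big[(U-U_i)^2\big]
\leq\dE[r_i^2]\;\dE\big[(\log\xi_i)^2+(\xi_i-1)^2\big]
\leq\dE[\mu_i^2]\;
\frac{\dE\big[(\log\xi_i)^2+(\xi_i-1)^2\big]}{\dE\big[\min(\xi_i,1)^2\big]} .
\]
The last fraction does not depend on $i$. Its numerator equals
$\beta_N^2+\lambda(\beta_N)^2+e^{\gamma_N}-1\sim2\gamma_N$, and its denominator
tends to $1$ by bounded convergence. The fraction is therefore at most
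$3\gamma_N$ for large $N$, and summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem_coupling}
We have $(p-1)I_N\leq2f_N+\log K$.
\end{lemma}

\begin{proof}
Jensen's inequality under $(\pP_N^\w)^{\otimes2}$ gives
\begin{align*}
(p-1)\gamma_N\,(\pE_N^\w)^{\otimes2}[L_N]
&\leq\log\,(\pE_N^\w)^{\otimes2}\big[e^{(p-1)\gamma_NL_N}\big]\\
&=\log\pE^{\otimes2}\big[e^{(p-1)\gamma_NL_N+H_N(S)+H_N(S')}\big]-2\log Z_N .
\end{align*}
We average over the disorder. By Jensen's inequality under $\dP$ and
\eqref{eq_replica}, the first term on the right has mean at most
$\log\pE^{\otimes2}[e^{p\gamma_NL_N}]\leq\log K$. The second has mean $2f_N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_denominator}]
For large $N$, the three lemmas yield
\[
f_N^2\;\leq\;Kv_N\;\leq\;3KI_N\;\leq\;\frac{3K}{p-1}\,\big(2f_N+\log K\big).
\]
Comparing the two ends shows that $f_N$ is bounded. Hence so is $v_N$, and so is
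$\dE[(\log Z_N)^2]=f_N^2+v_N$.
\end{proof}

\section{The quenched polymer measure}\label{sec_quenched}

It remains to put the two propositions together.

\begin{proof}[Proof of Theorem~\ref{theo_main}]
Let $F\in C_b(C[0,1])$ and $G:=F-\nu(F)$. By \eqref{eq_ratio} and Markov's
inequality, for all $\delta,u>0$,
\begin{align*}
\dP\big(|\nu_N^\w(F)-\nu(F)|\geq\delta\big)
&\leq\dP\big(Z_N<e^{-u}\big)+\dP\big(|Z_N(G)|\geq\delta e^{-u}\big)\\
&\leq\frac{\dE[(\log Z_N)^2]}{u^2}+\frac{e^{2u}}{\delta^2}\,\dE[Z_N(G)^2].
\end{align*}
Let first $N\to\infty$ and then $u\to\infty$. By
Propositions~\ref{prop_numerator} and~\ref{prop_denominator}, we obtain
$\nu_N^\w(F)\to\nu(F)$ in $\dP$-probability.

Because the limit is deterministic, we can pass from test functions to measures
by a union bound, as in \cite[Section 1.3]{La24}. Given $\varepsilon>0$, the
open $\rho$-ball of radius $\varepsilon$ around $\nu$ is a neighbourhood of
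$\nu$ in the weak topology. By the definition of that topology, the ball
contains a set of the form
\[
\big\{\nu':\ |\nu'(F_j)-\nu(F_j)|<\delta\ \text{ for }j=1,\dots,k\big\}
\]
with $\delta>0$ and $F_1,\dots,F_k\in C_b(C[0,1])$. Consequently,
\[
\dP\big(\rho(\nu_N^\w,\nu)\geq\varepsilon\big)
\leq\sum_{j=1}^k\dP\big(|\nu_N^\w(F_j)-\nu(F_j)|\geq\delta\big)
\;\longrightarrow\;0 .\qedhere
\]
\end{proof}

\appendix
\section{Exponential moments of the replica overlap}\label{sec_appendix}

The difference $S-S'$ is a random walk with return probabilities
\[
u(n):=\pP^{\otimes2}(S_n=S_n')=\pP(S_{2n}=0)
=4^{-2n}\binom{2n}{n}^2=\frac1{\pi n}+O(n^{-2}).
\]
Since $R_N=\sum_{n=1}^Nu(n)$, this gives the asymptotics in
\eqref{eq_scaling}.

\begin{proof}[Proof of Lemma~\ref{lem_overlap}]
We have $0\leq e^x-1-x\leq\frac12x^2\max(1,e^x)$ for all real $x$. Dominated
convergence and \eqref{eq_disorder} therefore give
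$\lambda(\beta)\sim\frac12\beta^2$ as $\beta\downarrow0$, and hence
$\gamma_N\sim\beta_N^2$.

Fix $p\in(1,\hb^{-2})$ and set $a_N:=e^{p\gamma_N}-1$, so that
$a_NR_N\to p\hb^2<1$. We expand the product
$e^{p\gamma_NL_N}=\prod_{n=1}^N(1+a_N\mathbf 1_{\{S_n=S'_n\}})$ and use the
Markov property of $S-S'$. With $n_0:=0$, this gives
\[
\pE^{\otimes2}\big[e^{p\gamma_NL_N}\big]
=\sum_{k\geq0}a_N^k\sum_{0<n_1<\dots<n_k\leq N}\ \prod_{j=1}^ku(n_j-n_{j-1})
\leq\sum_{k\geq0}(a_NR_N)^k .
\]
For large $N$, the right-hand side is at most $K:=2/(1-p\hb^2)$. The bound on
$\dE[Z_N^2]$ follows from \eqref{eq_replica} and $\gamma_N\geq0$.
\end{proof}

\end{document}
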